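# A short proof of the stability of two planar shock waves for the 3-D Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Deng and Xu that the superposition of two weak planar Boltzmann shock profiles is stable on $\mathbb R\times\mathbb T^2$, with constant shifts determined by the initial mass. A finite-rank correction turns the equation for the anti-derivative into a strictly parabolic system, and the same correction supplies the dissipation of the higher derivatives. Two energy estimates then suffice. We impose the anti-derivative hypothesis on the whole momentum, and show that the energy estimate of the theorem is false if it is imposed on the normal component alone. We also prove convergence when the transverse momentum has a small nonzero mass.

## 1. Introduction

Let $\mathbb D=\mathbb R\times\mathbb T^2$, with $\mathbb T=\mathbb R/\mathbb Z$. We study the Cauchy problem
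$$f_t+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0,\qquad (x,v)\in\mathbb D\times\mathbb R^3, \tag{1.1}$$
for a gas of hard spheres. Here $Q$ is the symmetric bilinear operator with
$$Q(f,f)(v)=\int_{\mathbb R^3\times\mathbb S^2}|(v-w)\cdot\omega|\,\big(f(v')f(w')-f(v)f(w)\big)\,dw\,d\omega,$$
where $v'=v-((v-w)\cdot\omega)\omega$ and $w'=v+w-v'$. As $x_1\to\pm\infty$, the datum tends to Maxwellians whose states are joined by a 1-shock and a 3-shock of the Euler equations.

### 1.1. Literature

The anti-derivative method for viscous shocks is due to Matsumura and Nishihara [MN] and Goodman [Go], who also introduced weights that decrease along transversal characteristics. Liu [L] treated nonzero mass by means of shifts and diffusion waves. Huang and Matsumura [HM] showed that, for two Navier–Stokes shocks, one linear diffusion wave is enough.

Boltzmann shock profiles were constructed by Caflisch and Nicolaenko [CN]. We use the decay estimates of Métivier and Zumbrun [MZ] and the monotonicity proved by Liu and Yu [LY2]. In one dimension, the stability of one profile was proved in [LY1] for zero mass and in [Y] for general mass. Two profiles were treated by Wang and Wang [WW]. Wang and Yu [WY] treated generic Riemann profiles, with a time-dependent shift.

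The three-dimensional result considered here is due to Deng and Xu [DX]. They decompose the solution around its local Maxwellian. They then estimate the anti-derivative several times, the last time with the heat kernel inequality of [HLM]. Separate estimates follow for the non-fluid part, the entropy, the fluid derivatives and the top order.

### 1.2. Goal and idea of the proof

Our goal is to replace this chain by two estimates. Let $h$ be the perturbation, $g$ its mean over $\mathbb T^2$, and $V$ the anti-derivative of the conserved moments of $g$.

First, we construct a finite-rank operator $T$ such that $Y=V-Tg$ solves a convection–diffusion system with positive definite viscosity. We estimate $Y$ once, with explicit weights. Hardy's inequality then controls $Y$ near all three waves, including the critical term caused by the diffusion wave.

Second, we estimate $h$ in $H^3$ relative to one fixed Maxwellian. The equation is then semilinear with constant principal part. The same $T$ gives the dissipation of the macroscopic derivatives.

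The operator $T$ is the sum of the Chapman–Enskog corrector and a compensator of Kawashima [K], written through eigenprojections as in Humpherys [H]. Goodman's and Kawashima's estimates were combined by Mascia and Zumbrun [MaZ] to prove spectral stability of relaxation shocks. A fixed Maxwellian and finite-rank compensators are used in [MZ] for the steady problem. The variable $Y$ is a kinetic analogue of the effective momentum used for fluids, for instance in [HX]. Our ansatz is a kinetic lift of that of [HM, WW, DX].

One hypothesis of [DX] has two readings, and under one of them the theorem is false. Remark 2.4 says exactly what is and is not proved.

Section 2 contains the ansatz and the results. Section 3 reduces the main theorem to an a priori estimate, which is proved in Section 4. Section 5 concerns the transverse momentum and is not needed for the main theorem.

## 2. Ansatz and main result

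### 2.1. Notations

We write $y=x_1$, $\tau=1+t$, and $\mathring h=\int_{\mathbb T^2}h\,dx_2dx_3$. Set
$$\pi g=\int(1,v,\tfrac12|v|^2)\,g\,dv\in\mathbb R^5 .$$
For $U=(\rho,m,E)$, define $u,\theta,p$ by $m=\rho u$, $E=\rho(\theta+\frac12|u|^2)$ and $p=\frac23\rho\theta$. The coordinate vectors of $\mathbb R^5$ are $e_\rho,e_{m_j},e_E$. Let $M[U]$ be the Maxwellian with $\pi M[U]=U$.

Fix a state $U_-$, and let $M_*=M[U_*]$ with $U_*$ close to $U_-$. Let $H=L^2(M_*^{-1}dv)$, with product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $H_\pm$ have the norms $|g|_\pm=|\langle v\rangle^{\pm1/2}g|$. Multiplication by $v_j$ maps $H_+$ to $H_-$. The corresponding $L^2_x$ norms are $\|\cdot\|$ and $\|\cdot\|_\pm$, and
$$\|h\|_3^2=\sum_{|\alpha|\le3}\|\partial^\alpha h\|^2,\qquad \|h\|_{3,\pm}^2=\sum_{|\alpha|\le3}\|\partial^\alpha h\|_\pm^2 .$$

The theorems hold under either of two conventions:

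- **(S)** $\partial^\alpha$ ranges over derivatives in $x$.
- **(T)** $\partial^\alpha$ ranges over derivatives in $(t,x)$, and initial time derivatives are computed from (1.1).

The symbol $\partial$ alone means $\partial_t$ or $\partial_y$. Constants $c,C$ depend only on $U_-$ and on $C_0$ in (2.3). We write $X\simeq X'$ for $cX\le X'\le CX$.

### 2.2. Macro-micro decomposition

Near $U_*$ the map $U\mapsto M[U]\in H_+$ is smooth. Put
$$R(U)=M'[U]:\mathbb R^5\to H_+,\qquad L(U)=-2Q(M[U],\cdot).$$
Then $\pi R=I$ and $LR=0$. A subscript $*$, $\#$ or $\pm$ on such quantities denotes evaluation at the corresponding state.

The operator $P=R_*\pi$ is the orthogonal projection onto $\ker L_*$, and we write $g^\perp=g-Pg$. We use two classical facts [GPS, Gr]; see also [MZ, Sections 2–3]:
$$\pi Q=0,\qquad |Q(g,h)|_-\le C(|g|_+|h|+|g|\,|h|_+), \tag{2.1}$$
$$L_*\text{ is symmetric},\qquad \langle L_*g,g\rangle\ge c|g^\perp|_+^2 . \tag{2.2}$$
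By the Lax–Milgram lemma, $L(U):H_+\cap\ker\pi\to H_-\cap\ker\pi$ is invertible at $U_*$. It therefore has a smooth inverse $L(U)^{-1}$ near $U_*$.

We give $\mathbb R^5$ the scalar product $z\cdot z'=\langle R_*z,R_*z'\rangle$. For $n\in\mathbb S^2$ let $v_n=v\cdot n$. The matrix $A_n(U)=\pi v_nR(U)$ is the Jacobian of the Euler flux in the direction $n$. It is diagonalizable, with eigenvalues
$$\lambda_1=u\cdot n-\tfrac13\sqrt{10\theta},\qquad\lambda_2=u\cdot n\ \text{(triple)},\qquad\lambda_3=u\cdot n+\tfrac13\sqrt{10\theta},$$
and smooth eigenprojections $\Pi_j$. At $U_*$ it is symmetric, so the $\Pi_j$ are orthogonal there. When no direction is indicated, $n=(1,0,0)$.

### 2.3. Shock profiles

Let $U_-,U_\#,U_+$ have zero transverse velocity. Assume that $(U_-,U_\#)$ is a weak Lax 1-shock of speed $s_1$, and $(U_\#,U_+)$ a weak Lax 3-shock of speed $s_3$. With $r_1=U_\#-U_-$ and $r_3=U_+-U_\#$, assume
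$$\delta:=\min(|r_1|,|r_3|)>0,\qquad |r_1|+|r_3|\le C_0\delta. \tag{2.3}$$
By a Galilean transformation we take $u_\#=0$. Then $s_1<0<s_3$, and $s_0:=\frac12\min(|s_1|,|s_3|)\ge c$. By the theory of weak shocks [S], $\lambda_i$ drops by an amount $\simeq\delta$ across the $i$-shock, and
$$|s_i-\lambda_i(U_\#)|\simeq\delta,\qquad \Pi_j(U_\#)r_i=O(\delta^2)\quad(j\ne i),\qquad i=1,3. \tag{2.4}$$

**Lemma 2.1** ([MZ, Theorem 1.1], [LY2]). *For small $\delta$, each shock has a profile $F^{s_i}(y-s_it,v)$ that solves (1.1) and joins the two Maxwellians. Suitably centred, it satisfies*
$$\big|\partial_y^k\big(F^{s_i}(y)-F^{s_i}(\pm\infty)\big)\big|_+\le C\delta^{k+1}e^{-c\delta|y|}\quad(\pm y\ge0,\ k\le4),\qquad \partial_y\lambda_i(\pi F^{s_i})\le0 .$$

### 2.4. Construction of the ansatz

Let $r_2=e_\rho$ and $\bar U_0=\pi(F^{s_1}+F^{s_3}-M_\#)$. Decompose the initial mass as
$$\int_{\mathbb D}(\pi f_0-\bar U_0)\,dx=\alpha_1r_1+\alpha_2r_2+\alpha_3r_3+\beta,\qquad\beta\in\operatorname{span}(e_{m_2},e_{m_3}). \tag{2.5}$$
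By (2.4), $\delta|\alpha_1|+|\alpha_2|+\delta|\alpha_3|$ is at most $C$ times the length of the left side.

Along the line $U_\#+\mathbb Rr_2$ the velocity is zero and the pressure is constant. Hence the Euler flux is constant on it, and
$$e:=R_\#r_2=\rho_\#^{-1}\Big(\frac52-\frac{3|v|^2}{4\theta_\#}\Big)M_\#$$
satisfies $\pi(v_1e)=0$. Let $k_0=-L_\#^{-1}(v_1e)$. This function does not depend on the nearby weight $M_*$, since any two of the spaces $H_+$ contain a third. Using the weight $M_\#$, we see that $k_0$ is odd in $v$ and that
$$\pi(v_1k_0)=\frac{\kappa\theta_\#}{\rho_\#}e_E,\qquad \frac{\kappa\theta_\#}{\rho_\#}:=p_\#\int\frac{v_1e\,L_\#^{-1}(v_1e)}{M_\#}\,dv>0 .$$
The number $\kappa$ is the heat conductivity. Set $a=3\kappa/(5\rho_\#)$ and $k=k_0-av_1M_\#/p_\#$. Since $\pi(v_1^2M_\#/p_\#)=e_\rho+\frac53\theta_\#e_E$, we have
$$L_\#k=-v_1e,\qquad \pi(v_1k)=-ar_2,\qquad\pi k=-ae_{m_1}. \tag{2.6}$$

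Let $\Gamma_a(\tau,y)=(4\pi a\tau)^{-1/2}e^{-y^2/(4a\tau)}$ and $\Theta=\alpha_2\Gamma_a(\tau,y)$. Define
$$F^i=F^{s_i}(y-s_it+\alpha_i)\quad(i=1,3),\qquad F^2=M[U_\#+\Theta r_2]+\Theta_yk,$$
$$\bar F=F^1+F^3-M_\#,\qquad \tilde F=\bar F+F^2-M_\#,\qquad U^i=\pi F^i,\qquad\tilde U=\pi\tilde F .$$
Then $\tilde U$ is exactly the macroscopic ansatz of [DX].

### 2.5. Main theorem

Put
$$h=f-\tilde F,\qquad V=(\Phi,\Psi,W)=\int_{-\infty}^y\pi\mathring h\,dy',$$
$$\sigma_i=\frac1{\delta^{-2}+(y-s_it)^2}\quad(i=1,3),\qquad\sigma_2=\frac1{\tau+y^2},\qquad\sigma=\sigma_1+\sigma_2+\sigma_3 .$$
The energy and the dissipation are
$$\mathcal E=\|V\|^2+\|h\|_3^2,\qquad\mathcal D=\|h\|_{3,+}^2+\int\sigma|V|^2dy .$$
Solutions are taken in the class where $\partial^\alpha h\in C_tL^2_xH\cap L^2_{t,\rm loc}L^2_xH_+$ for $|\alpha|\le3$. The size of the datum is
$$\varepsilon=\|V(0)\|+\|(f-\bar F)(0)\|_3+\Big|\int_{\mathbb D}(\pi f_0-\bar U_0)\,dx\Big| .$$

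**Theorem 2.2.** *There is $\eta_0>0$, depending only on $U_-$ and $C_0$, with the following property. If*
$$|U_*-U_-|+\delta^{1/2}+\varepsilon\le\eta_0, \tag{2.7}$$
*then (1.1) has a unique global solution, and*
$$\sup_{t\ge0}\mathcal E(t)+\int_0^\infty\mathcal D\,dt\le C(\varepsilon^2+\delta), \tag{2.8}$$
$$\|f(t)-\bar F(t)\|_{L^\infty_xH}\le C\|f(t)-\bar F(t)\|_3\to0\qquad(t\to\infty). \tag{2.9}$$

Here the three masses $\alpha_ir_i$ are arbitrary and small, while $V(0)\in L^2$ forces $\beta=0$. The next result allows all five masses to be nonzero.

**Theorem 2.3.** *In the definition of $\varepsilon$, replace $V(0)$ by $V(0)-\beta\int_{-\infty}^y\Gamma_1(1,y')\,dy'$. After decreasing $\eta_0$, there is $\beta_0(\delta)>0$ such that, if (2.7) holds and $|\beta|\le\beta_0(\delta)$, then (1.1) has a unique global solution, and it satisfies (2.9).*

**Remark 2.4.** The hypothesis of [DX, Theorem 2.2] is stated for $(\Phi,\Psi,W)$. With $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, that theorem follows from Theorem 2.2, as we check in Section 3.4.

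The text of [DX] defines only $\Psi_1$, however, and indicates that no condition on $\Psi_2,\Psi_3$ is intended. In that reading its energy estimate, from which the convergence is deduced, is false (Proposition 5.1). The cause is the term $-(m_2^2+m_3^2)/(3\rho)$ in the pressure, which is missing from the quadratic terms estimated there.

Theorem 2.3 recovers existence and convergence for localized transverse momentum with small nonzero mass. We do not decide whether these two conclusions hold with no condition on $\Psi_2,\Psi_3$, or with $\beta_0$ independent of $\delta$.

## 3. Preliminaries and formulation of the problem

Let $\eta$ be a small constant, fixed at the end of the proof. We assume (2.7) with $\eta_0\le\eta$. The constants $c,C$ do not depend on $\eta$.

### 3.1. Useful lemmas

On $\mathbb D$ we have $H^j\cdot H^{3-j}\subset L^2$ for $0\le j\le3$. So (2.1) gives
$$\|Q(h,h')\|_{3,-}\le C\big(\|h\|_3\|h'\|_{3,+}+\|h\|_{3,+}\|h'\|_3\big). \tag{3.1}$$

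**Lemma 3.1** (The ansatz). *Let $S=Q(\tilde F,\tilde F)-(\partial_t+v_1\partial_y)\tilde F$ and $b(t)=\delta^{3/2}e^{-c\delta t}+\varepsilon\tau^{-5/4}$.*

*(a) $|\partial^\alpha(F^i-M_\#)|_+\le C\eta$ for $|\alpha|\le3$ and all $i$. Also $|\tilde U-U_\#|\le C\eta\tau^{-1/2}$ for $|y|\le s_0t$.*

*(b) For $i=1,3$, $|\partial F^i|_+\le C\sigma_i$ and $|(\partial_t+s_i\partial_y)F^i|_+\le C\eta\sigma_i$. Also $|\partial F^2|_+\le C\eta\sigma$. In particular $|\partial\tilde F|_+\le C\eta\sqrt\sigma$.*

*(c) $\pi S=q_y$ for a function $q$, and $\|S\|_{3,-}+\|q\|\le Cb$.*

*Proof.* Since $\delta|\alpha_1|+\delta|\alpha_3|\le C\varepsilon$, the shifts only change the constants in Lemma 2.1. Thus the norms $|\partial^\alpha(F^i-M_\#)|_+$ for $i=1,2,3$ are bounded respectively by
$$C\delta e^{-c\delta(y-s_1t)_+},\qquad C\varepsilon\tau^{-(1+|\alpha|)/2}e^{-cy^2/\tau},\qquad C\delta e^{-c\delta(s_3t-y)_+}. \tag{3.2}$$
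For $|y|\le s_0t$, the first and third are at most $C\delta e^{-c\delta t}\le C\min(\tau^{-1},\delta^{1/2}\tau^{-1/2})$. With Lemma 2.1, this gives (a) and (b).

Since $F^1$, $F^3$ and $M_\#$ solve (1.1),
$$S=2\sum_{i<j}Q(F^i-M_\#,F^j-M_\#)+S_2,$$
where $S_2$ is the residual of $F^2$. The product of the first and third bounds in (3.2) is at most $C\delta^2e^{-c\delta(|y|+t)}$. Its $L^2$ norm is at most $C\delta^{3/2}e^{-c\delta t}$. The product of either with the second has $L^2$ norm at most $C\varepsilon\tau^{-5/4}$ on $|y|\le s_0t$, and at most $C\varepsilon e^{-ct}$ elsewhere.

With $M^\Theta=M[U_\#+\Theta r_2]$,
$$S_2=\Theta_y\big(2Q(M^\Theta,k)-v_1\partial_\Theta M^\Theta\big)+\Theta_y^2Q(k,k)-\Theta_t\partial_\Theta M^\Theta-(\Theta_{yt}+v_1\Theta_{yy})k .$$
The first bracket vanishes at $\Theta=0$, by (2.6). So every term contains one of $\Theta\Theta_y$, $\Theta_y^2$, $\Theta_{yy}$, $\Theta_{yyy}$, and $\|S_2\|_{3,-}\le C\varepsilon\tau^{-5/4}$. Finally, $\pi(v_1M^\Theta)$ is constant, so
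$$\pi S=-(\Theta_t-a\Theta_{yy})r_2-\Theta_{yt}\pi k=-\Theta_{yt}\pi k .$$
Take $q=-\Theta_t\pi k$. ∎

**Lemma 3.2** (The corrector). *There are bounded operators $T_n(U):H_-\to\mathbb R^5$, smooth in $U$ near $U_*$ and continuous in $n$, such that, with $\Lambda_n=T_nv_n-A_nT_n$,*
$$T_nL=\pi v_n-A_n\pi\quad\text{on }H_+, \tag{3.3}$$
$$\Lambda_n(U_*)R_*\ \text{is symmetric and at least }cI. \tag{3.4}$$

*Proof.* Let $T^0=\pi v_nL^{-1}(I-R\pi)$. Since $L^{-1}Lg=g-R\pi g$, it satisfies (3.3). Also $T^0R=0$.

At $U_*$, put $B=T^0v_nR_*$. Then
$$Bz\cdot z'=\big\langle L_*^{-1}(v_nR_*z)^\perp,(v_nR_*z')^\perp\big\rangle,$$
so $B$ is symmetric. If $A_nz=\lambda z$ and $z\ne0$, then $(v_nR_*z)^\perp=(v_n-\lambda)R_*z\ne0$, so $Bz\cdot z>0$. Thus $\sum_j\Pi_jB\Pi_j$ is positive definite, uniformly in $n$ by compactness.

Still at $U_*$, set
$$K=\sum_{j\ne l}\frac{\Pi_jB\Pi_l}{\lambda_j-\lambda_l},$$
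and define $T_n(U)=T^0(U)+K\pi$. Since $\pi L=0$, (3.3) persists. Moreover,
$$\Lambda_n(U_*)R_*=B+KA_n-A_nK=\sum_j\Pi_jB\Pi_j .\qquad∎$$

**Lemma 3.3** (Hardy's inequality). *Let $\ell>0$, and let $\mu\ge0$ satisfy $\int_{|y-y_0|\le C_1\ell}\mu\,dy\ge(C_1\ell)^{-1}$. Then, for $Z\in H^1(\mathbb R)$,*
$$\int\frac{|Z|^2}{\ell^2+(y-y_0)^2}\,dy\le C(C_1)\int\big(\mu|Z|^2+|Z_y|^2\big)dy .$$

*Proof.* Rescale to $\ell=1$ and $y_0=0$. Some $y_1\in[-C_1,C_1]$ has $|Z(y_1)|^2\le C_1\int\mu|Z|^2$. Now use the classical inequality $\int|Z-Z(y_1)|^2(y-y_1)^{-2}dy\le4\|Z_y\|^2$. ∎

### 3.2. Formulation of the problem

The perturbation satisfies
$$h_t+v\cdot\nabla h+L_*h=N_*:=2Q(\tilde F-M_*,h)+Q(h,h)+S. \tag{3.5}$$
By (3.1) and Lemma 3.1,
$$\|N_*\|_{3,-}\le C(\eta+\|h\|_3)\|h\|_{3,+}+Cb. \tag{3.6}$$
Let $g=\mathring h$. The moments of (3.5) show that $V(0)+\int_0^t(q-\pi v_1g)\,dt'$ is an $L^2$ primitive of $\pi g$. Hence it equals $V$, and
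$$V_y=\pi g,\qquad V_t=q-\pi v_1g. \tag{3.7}$$

In the rest of this subsection and in Section 4.1, the quantities $L,A,T,\Lambda,\lambda_j,\Pi_j$ are evaluated at $\tilde U(t,y)$ unless another state is shown. With $G=\tilde F-M[\tilde U]$,
$$g_t+v_1g_y+Lg=N:=2Q(G,g)+\int_{\mathbb T^2}Q(h,h)\,dx_2dx_3+S .$$
We have $\pi G=0$, $|G|\le C\eta$, and $LG=Q(G,G)-S-(\partial_t+v_1\partial_y)\tilde F$. Inverting $L$ and absorbing $Q(G,G)$ gives
$$|G|_+\le C(\eta\sqrt\sigma+|S|_-).$$

Define the corrected anti-derivative
$$Y=V-Tg .$$
By (3.7) and (3.3),
$$Y_t=q-\pi v_1g-T_tg+Tv_1g_y+TLg-TN=q-AV_y+Tv_1g_y-T_tg-TN .$$
Substituting $V_y=Y_y+(Tg)_y$, we obtain
$$Y_t+AY_y=(\Lambda g)_y+\mathcal R,\qquad\mathcal R=q-TN-(T_t+AT_y+\Lambda_y)g. \tag{3.8}$$
The bound on $G$ and Lemma 3.1(b) give
$$|\mathcal R|\le C\Big(\eta\sqrt\sigma\,|g|_++\int_{\mathbb T^2}|h|_+^2\,dx_2dx_3+|S|_-(1+|g|_+)+|q|\Big). \tag{3.9}$$

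### 3.3. Local existence and the a priori estimate

**Lemma 3.4.** *If $\eta$ is small and $\|h(t_0)\|_3\le\eta$, then (3.5) has a unique solution on $[t_0,t_0+1]$.*

*Proof.* For each Fourier mode $\xi$, the form of $iv\cdot\xi+L_*$ is bounded on $H_+$ and satisfies Gårding's inequality, by (2.2). Lions' theorem therefore solves (3.5) with a given right side. The energy identity yields, on a unit time interval,
$$\sup_t\|h\|_3^2+\int\|h\|_{3,+}^2dt\le C\|h(t_0)\|_3^2+C\int\|N_*\|_{3,-}^2dt .$$
By (3.1) and (3.6), the Picard map is a contraction on a ball of radius $C\eta$ for the norm on the left. The same estimate on short intervals gives uniqueness. Under (T), apply this argument to the system for $(\partial_t^jh)_{j\le3}\in\prod_jH_x^{3-j}H$ obtained by differentiating (3.5). ∎

**Proposition 3.5.** *If $\eta$ is small and a solution satisfies $\mathcal E\le\eta^2$ on $[0,t_1]$, then*
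$$\sup_{[0,t_1]}\mathcal E+\int_0^{t_1}\mathcal D\,dt\le C(\varepsilon^2+\delta).$$

### 3.4. Proof of Theorem 2.2

We have $\mathcal E(0)\le C\varepsilon^2$, and $\mathcal E$ is continuous by (3.7). Choose $\eta_0$ with $C\eta_0^2\le\eta^2/4$. Lemma 3.4, Proposition 3.5 and continuation give the global solution and (2.8).

By (2.2), (3.5) and (3.6), $\frac d{dt}\|h\|_3^2\le C(\mathcal D+b^2)$. Both this bound and $\|h\|_3^2$ are integrable in time, so $\|h\|_3\to0$. Since $\|F^2-M_\#\|_3\le C\varepsilon\tau^{-1/4}$, (2.9) follows. ∎

**The estimate in the form of [DX].** The functionals $\mathcal E^{\rm DX}$ and $\mathcal D^{\rm DX}$ of that paper are built from three groups of terms.

1. *A linear transform of $(\Phi,\Psi_1,W)$ with coefficients smooth in $\tilde U$.* The energy contains its $L^2$ norm. The dissipation contains its first derivatives, and its norm with a weight bounded by $C\sigma$. These are controlled by (3.7) and Lemma 3.1(b).

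2. *At most three derivatives of $\pi h$, of $\theta(\tilde U+\pi h)-\theta(\tilde U)$, and of $f-\bar F$.* The last occurs only in the energy. These are controlled by $\|h\|_3$ and (3.2).

3. *At most three derivatives of the non-fluid perturbation*
$$\tilde G=h-\big(M[\tilde U+\pi h]-M[\tilde U]\big)+\big(F^2-M[U^2]\big)+\Big(\sum_iM[U^i]-2M_\#-M[\tilde U]\Big).$$
The third term has a factor $\Theta_y$. By Taylor's formula, the fourth is a sum of products of $U^i-U_\#$ and $U^j-U_\#$, $i\ne j$, with smooth coefficients. So (3.2) gives $\|\tilde G-h\|_{3,+}\le C(\|h\|_3+\varepsilon\tau^{-3/4}+b)$.

Hence (2.8) holds for $\mathcal E^{\rm DX}$ and $\mathcal D^{\rm DX}$. The hypotheses of [DX], with $\varepsilon_0=\delta_0$, give $\varepsilon^2+\delta\le C\delta_0$. For small $\delta_0$ our bound is at most $\delta_0^{1/2}$, which implies the bound $\mathcal E^{\rm DX}(0)+\delta_0^{1/2}$ stated there. If $\theta_*$ is chosen slightly below $\theta_-$ before $\delta_0$ is chosen, the condition $\theta/2<\theta_*<\theta$ of [DX] also holds for all time.

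The functionals of [DX] count time derivatives, which are treated there as initially small. This is convention (T). Under (S), no time derivative is assumed small, and we obtain existence, convergence and all the spatial terms.

## 4. The a priori estimate

Assume $\mathcal E\le\eta^2$, and put
$$\mathcal D_1=\|h^\perp\|_+^2+\sum_{1\le|\alpha|\le3}\|\partial^\alpha h\|_+^2 .$$
Since $\pi\mathring h=V_y$, Poincaré's inequality on $\mathbb T^2$ gives
$$\|h\|_{3,+}^2\le C(\|V_y\|^2+\mathcal D_1). \tag{4.1}$$

**Lemma 4.1.** *There is a functional $\mathcal E_0\simeq\|Y\|^2$ such that*
$$\mathcal E_0'+c\mathcal D\le C\mathcal D_1+Cb\big(\sqrt{\mathcal E}+\sqrt{\mathcal D}\big).$$

**Lemma 4.2.** *There is a functional $\mathcal E_1\simeq\|h\|_3^2$ such that*
$$\mathcal E_1'+c\mathcal D_1\le C\eta\mathcal D+Cb\sqrt{\mathcal D}+Cb^2 .$$

*Proof of Proposition 3.5.* Let $\mathcal F=\mathcal E_0+C_2\mathcal E_1$, with $C_2$ large enough to cancel $\mathcal D_1$. Then $\mathcal F\simeq\mathcal E$, because $\|Y-V\|\le C\|h\|$. For small $\eta$,
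$$\mathcal F'+c\mathcal D\le Cb\sqrt{\mathcal F}+Cb^2 .$$
Integrate, using $\mathcal F(0)\le C\varepsilon^2$ and $\|b\|_{L^1}+\|b\|_{L^2}\le C(\varepsilon+\delta^{1/2})$. ∎

### 4.1. Lower-order estimate

*Proof of Lemma 4.1.* Let $Z_j=\Pi_jY$ and $D_j=\partial_t+\lambda_j\partial_y$. Put
$$\chi_i=\arctan\big(\delta(y-s_it)\big)\quad(i=1,3),\qquad\chi_2=\arctan y,\qquad\omega_i=\partial_y\chi_i,\qquad\Omega_j=\sum_{i\ne j}\omega_i .$$
Then $\sigma_i=\delta\omega_i$ for $i=1,3$, and $\sigma_2\le\omega_2$. For a small $\gamma>0$ define the weights
$$w_1=1+\gamma(\chi_2+\chi_3),\qquad w_2=1+\gamma(\chi_3-\chi_1+y^2\sigma_2),\qquad w_3=1-\gamma(\chi_1+\chi_2).$$
Introduce the nonnegative functions
$$\mu_i=-\partial_y\lambda_i(U^i)\quad(i=1,3),\qquad\mu_2=-\partial_t(y^2\sigma_2)=y^2\sigma_2^2,$$
and set
$$\mathcal E_0=\frac12\sum_j\int w_j|Z_j|^2dy,\qquad\mathcal G=\sum_j\int(\mu_j+\Omega_j)|Z_j|^2dy .$$

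**Step 1. Control of $\mathcal D$.** For $i=1,3$ we have $\int\mu_i\,dy\ge c\delta$ and $\mu_i\le C\sigma_i$. So Lemma 3.3 applies to $\mu_i$ with $\ell=1/\delta$ and $y_0=s_it$. By scaling, it applies to $\mu_2$ with $\ell=\sqrt\tau$ and $y_0=0$. Since $\sigma_i\le\Omega_j$ for $i\ne j$,
$$\int\sigma|Y|^2dy\le C\mathcal G+C\sum_j\|\partial_yZ_j\|^2 .$$
Now $|\partial_yZ_j|\le C|Y_y|+C\eta\sqrt\sigma|Y|$ and $\|Y_y\|+\|Y-V\|\le C\|h\|_3$. With (4.1), we obtain
$$c\int\sigma|Y|^2dy\le\mathcal D\le C\big(\mathcal G+\|V_y\|^2+\mathcal D_1\big). \tag{4.2}$$

**Step 2. The energy identity.** Let $\mathcal W=\sum_jw_j\Pi_j^{\mathsf T}\Pi_j=I+O(\gamma+\eta)$. By (3.8),
$$D_jZ_j=(D_j\Pi_j)Y+\Pi_j\big((\Lambda g)_y+\mathcal R\big).$$
Therefore $\mathcal E_0'=I_1+I_2+I_3$, where
$$I_1=\sum_j\int\Big(\tfrac12(D_jw_j+w_j\partial_y\lambda_j)|Z_j|^2+w_jZ_j\cdot(D_j\Pi_j)Y\Big)dy,$$
$$I_2=-\int(\mathcal WY)_y\cdot\Lambda g\,dy,\qquad I_3=\int\mathcal WY\cdot\mathcal R\,dy .$$

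**Step 3. Transport.** With $s_2=0$ we have $D_j\chi_i=(\lambda_j-s_i)\omega_i$. For $i\ne j$, the factor $\lambda_j-s_i$ has the sign of $j-i$ and modulus at least $c$.

Next, $\partial_y(y^2\sigma_2)=2y\tau\sigma_2^2$. Its modulus is at most $\sqrt\tau\,\sigma_2$ everywhere, and at most $C\sigma_2$ for $|y|\ge s_0t$. Since $|\lambda_2|\le C|\tilde U-U_\#|$, Lemma 3.1(a) gives $D_2(y^2\sigma_2)=-\mu_2+O(\eta\sigma_2)$. Thus
$$D_jw_j\le-c\gamma\Omega_j\quad(j=1,3),\qquad D_2w_2\le-c\gamma(\Omega_2+\mu_2)+C\eta\sigma. \tag{4.3}$$

We now use Lemma 3.1(b) for each wave.

- For the diffusion wave, $|\partial U^2|\le C\eta\sigma$.
- For a shock $i\ne j$, $|\partial U^i|\le C\sigma_i=C\sqrt{\delta\sigma_i\omega_i}\le C\eta\sqrt{\sigma\Omega_j}$.
- For the shock $i=j$, we have $|\lambda_j-s_j|\le C\eta$. Hence $|D_jU^j|\le C\eta\sigma$. Also $\lambda_j'(\tilde U)U^j_y=-\mu_j+O(\eta\sigma)$.

Consequently, up to errors $O\big(\eta\sigma+\eta\sqrt{\sigma\Omega_j}\big)$, the quantities $D_j\Pi_j$ and $\partial_y\lambda_2$ vanish, and $\partial_y\lambda_j=-\mu_j$ for $j=1,3$. In $I_1$ these errors multiply at most $C|Z_j||Y|$. By (4.2), (4.3) and the Cauchy–Schwarz inequality,
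$$I_1\le-c\gamma\mathcal G+C\eta(\mathcal G+\mathcal D).$$

**Step 4. Diffusion.** Since $g=R_*V_y+g^\perp$,
$$Y_y=V_y+O(|g_y|+\eta|g|),\qquad\Lambda g=\Lambda(U_*)R_*V_y+O(|g^\perp|_++\eta|g|_+).$$
So (3.4) gives, for small $\gamma$ and $\eta$,
$$-\int\mathcal WY_y\cdot\Lambda g\,dy\le-c\|V_y\|^2+C\mathcal D_1 .$$
Moreover $\Omega_j\le2$ and $|\partial_y(y^2\sigma_2)|\le2\sqrt{\mu_2}$. Hence
$$|\mathcal W_yY|\le C\gamma\sum_j(\mu_j+\Omega_j)^{1/2}|Z_j|+C\eta\sqrt\sigma|Y| .$$
Using $\gamma\sqrt{\mathcal G}\|g\|_+\le\gamma^{3/2}\mathcal G+\gamma^{1/2}\|g\|_+^2$ and (4.1), we conclude that
$$I_2\le-(c-C\gamma^{1/2})\|V_y\|^2+C\gamma^{3/2}\mathcal G+C\mathcal D_1+C\eta\mathcal D .$$

**Step 5. The remainder.** We have $\|Y\|_{L^\infty}\le C\|Y\|_{H^1}\le C\sqrt{\mathcal E}\le C\eta$. So (3.9) gives
$$I_3\le C\eta\mathcal D+Cb\big(\sqrt{\mathcal E}+\sqrt{\mathcal D}\big).$$

None of the constants so far depends on $\gamma$. Fix $\gamma$ small, and then take $\eta$ much smaller than $\gamma$. Adding the three bounds and using (4.2) proves the lemma. ∎

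### 4.2. Higher-order estimate

*Proof of Lemma 4.2.* The left side of (3.5) has constant coefficients. Thus (2.2) and (3.6) give
$$\frac d{dt}\|h\|_3^2+c\|h^\perp\|_{3,+}^2\le2\|N_*\|_{3,-}\|h\|_{3,+}\le C\eta\mathcal D+Cb\sqrt{\mathcal D}. \tag{4.4}$$

Let $\psi=\partial^\alpha h$ with $|\alpha|\le2$. Take the Fourier transform in $x$, write $\xi=|\xi|n$, and evaluate $T_n,A_n,\Lambda_n$ at $U_*$. With $z=\pi\hat\psi$ and $\hat N=\widehat{\partial^\alpha N_*}$,
$$\hat\psi_t=-i|\xi|v_n\hat\psi-L_*\hat\psi^\perp+\hat N,\qquad z_t=-i|\xi|\big(A_nz+\pi v_n\hat\psi^\perp\big)+\pi\hat N .$$
Since $A_n$ is symmetric,
$$\partial_t\operatorname{Re}(iT_n\hat\psi\cdot\bar z)=|\xi|\,\Lambda_nR_*z\cdot\bar z+O\Big(\big((1+|\xi|)|\hat\psi^\perp|_++|\hat N|_-\big)|\hat\psi|\Big).$$
Let $J_\alpha=\int|\xi|\operatorname{Re}(iT_n\hat\psi\cdot\bar z)\,d\xi$, where the integral includes the sum over transverse modes. Then $|J_\alpha|\le C\|h\|_3^2$. By (3.4) and Young's inequality,
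$$J_\alpha'\ge c\|\nabla P\psi\|^2-C\big(\|h^\perp\|_{3,+}^2+\|N_*\|_{3,-}^2\big). \tag{4.5}$$
Under (T) we also need $P\psi_t$. The conservation law $\pi\psi_t=-\operatorname{div}\pi(v\psi)+\pi\partial^\alpha S$ gives $\|P\psi_t\|\le C\|\nabla\psi\|+Cb$.

Take $\mathcal E_1=\|h\|_3^2-c_1\sum_{|\alpha|\le2}J_\alpha$ with $c_1$ small. The lemma follows from (4.4), (4.5) and (3.6). ∎

This completes the proof of Theorem 2.2.

## 5. The transverse momentum

### 5.1. A condition on $\Psi_2,\Psi_3$ is necessary

**Proposition 5.1.** *Let $\delta$ and $|U_*-U_-|$ be small, and let $0<\epsilon<1<K$. There is a datum with zero mass (2.5) such that*
$$\Phi=\Psi_1=W=0\ \text{ at }t=0,\qquad\|f_0-\bar F(0)\|_{H^3_xH}\le C\epsilon,$$
*and for which no global solution with $|\pi f-U_*|\le\eta$ satisfies $\sup_t\mathcal E^{\rm DX}+\int_0^\infty\mathcal D^{\rm DX}dt\le K$.*

The data below are smooth in $x$ and decay in $v$ at a nearly Maxwellian rate, by [MZ, Theorem 1.1]. They have $\mathcal E^{\rm DX}(0)\le C(\epsilon^2+\delta^3)$, time derivatives included. For small $\epsilon$ and $\delta$, they therefore contradict [DX, Theorem 2.2] if $\Psi$ is read as $\Psi_1$.

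*Proof.* Choose $\varphi_0\in C_c^\infty(-1,1)$ with $\int\varphi_0=0$ and $\|\varphi_0\|=1$. Let $\bar F$ have zero shifts, and set
$$f_0=\bar F(0)+\varphi(y-y_0)\,v_2M_+/p_+,\qquad\varphi(y)=\epsilon\ell^{-1/2}\varphi_0(y/\ell).$$
Only the moment $m_2$ is perturbed, so the stated conditions at $t=0$ hold.

Suppose that such a solution exists. Pass to the frame with origin $y_0$ in which $u_+=0$. Let $t_1=\ell^{3/2}$ and $\Sigma=[0,t_1]\times[-\ell,\ell]\times\mathbb T^2$. Given $\ell$, take $y_0$ so large that $F^1-M_\#$, $F^3-M_+$ and their derivatives are $O(\ell^{-10})$ on $\Sigma$. Put $G=f-M[\pi f]$ and
$$d=|\rho-\rho_+|+|m_1|+|E-E_+|+|G| .$$

We claim that $\int_\Sigma d^2\le C_K$. For the first three terms, $\mathcal D^{\rm DX}$ controls the means over $\mathbb T^2$ through $\partial_y(\Phi,\Psi_1,W)$. It controls the remaining modes through Poincaré's inequality.

For $G$, Sobolev's inequality gives $\|\tilde G\|^4_{L^\infty_xH}\le CK\mathcal D^{\rm DX}$. So $|G|$ is small on $\Sigma$ outside a set of times of measure $C_K$. On that set we use $\|\tilde G\|^2\le K$. At the other times, the identity $L(\pi f)G=Q(G,G)-(\partial_t+v\cdot\nabla)f$ gives
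$$|G|_+\le C\big(|\nabla_{t,x}\pi f|+|\nabla_{t,x}G|_+\big),$$
which is controlled by $\mathcal D^{\rm DX}$. This proves the claim.

The two momentum fluxes are
$$\int v_1v_2f\,dv=O(d),\qquad\int v_1^2f\,dv=p_+-\frac{m_2^2+m_3^2}{3\rho}+O(d).$$
Testing the conservation law for $m_2$ against $\varphi$ gives, for $t\le t_1$,
$$\Big|\int\varphi\,m_2(t)\,dx-\epsilon^2\Big|\le C_K\|\varphi'\|\sqrt{t_1}\le C_K\epsilon\ell^{-1/4}.$$
For large $\ell$, it follows that $\int_\Sigma m_2^2\ge\epsilon^2t_1/4$.

Now integrate $\partial_t\Psi_1=-\int_{\mathbb T^2}\int v_1^2(f-\bar F)\,dv\,dx_2dx_3$ over $[0,t_1]\times[-\ell,\ell]$. We find
$$c\epsilon^2\ell^{3/2}\le C\sqrt\ell\,\sup_t\|\Psi_1\|+C_K\sqrt{\ell t_1}\le C_K\ell^{5/4},$$
which fails for large $\ell$. ∎

### 5.2. Proof of Theorem 2.3

The estimates of Sections 3.2–4.2 use only Lemma 3.1 and the fact that $F^1,F^3$ are at each time translates of the profiles. It is therefore enough to construct another ansatz with these properties, with $\varepsilon$ replaced by $\varepsilon'=\varepsilon+C_\delta|\beta|$. We add a shear wave carrying $\beta$, the sound that it emits, and the resulting motion of the shocks.

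In this subsection $A,\lambda_j,\Pi_j$ are evaluated at $U_\#$, and $X\lesssim X'$ means $|X|\le C\varepsilon'X'$.

**The shear wave.** We have $\ker A=\operatorname{span}(r_2,e_{m_2},e_{m_3})$. Define linear maps $\mathsf k,\mathsf a$ on this space by
$$\mathsf kr_2=k,\quad\mathsf ar_2=ar_2,\qquad\mathsf ke_{m_j}=-L_\#^{-1}(v_1v_jM_\#)/p_\#,\quad\mathsf ae_{m_j}=a'e_{m_j}\quad(j=2,3),$$
where $a'=-\int v_1v_2\,\mathsf ke_{m_2}\,dv>0$. By (2.6) and symmetry,
$$L_\#\mathsf k=-v_1R_\#,\qquad\pi v_1\mathsf k=-\mathsf a\qquad\text{on }\ker A. \tag{5.1}$$
Let $\vartheta=\beta\,\Gamma_{a'}(\tau,y)$, with components $\vartheta_2,\vartheta_3$. It lowers the pressure by
$$\mathfrak p:=\frac{\vartheta_2^2+\vartheta_3^2}{3\rho_\#}=\frac{\kappa_\beta}{\tau}\,\Xi'\Big(\frac y{\sqrt\tau}\Big),$$
where $\Xi$ is the distribution function of a centred Gaussian and $\kappa_\beta\simeq|\beta|^2$.

**The emitted waves.** For $\nu_1,\nu_3\in\mathbb R$, put
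$$c_j^-=\nu_1|s_1-\lambda_j|^{1/2}\Pi_jr_1,\qquad c_j^+=-\nu_3|s_3-\lambda_j|^{1/2}\Pi_jr_3,\qquad d_i(t)=\nu_i\tau^{-1/2}.$$
Choose $\nu_1,\nu_3$ so that
$$\lambda_j|\lambda_j|^{-1/2}(c_j^+-c_j^-)=\kappa_\beta\Pi_je_{m_1},\qquad j=1,3. \tag{5.2}$$
These are two scalar equations. By (2.4), their matrix has diagonal entries of size $\delta^{3/2}$ and other entries $O(\delta^2)$. So they are solvable, with $|\nu_i|\le C_\delta|\beta|^2$.

In the wedge $s_1\tau\le y\le s_3\tau$, define
$$\zeta=\sum_{j=1,3}\frac{c_j^-+(c_j^+-c_j^-)\,\Xi(y/\sqrt\tau)}{|y-\lambda_j\tau|^{1/2}}+\Gamma_a(\tau,\cdot)*\big(c_2^{\operatorname{sgn}y}|y|^{-1/2}\big).$$
This vector has no transverse component. The Lax inequalities give $|y-\lambda_j\tau|\ge c\delta\tau$ in the wedge, for $j=1,3$. Since $\Pi_2e_{m_1}=0$, (5.2) yields
$$\zeta_t+A\zeta_y-a\Pi_2\zeta_{yy}-\mathfrak p\,e_{m_1}\lesssim\tau^{-3/2}e^{-cy^2/\tau}. \tag{5.3}$$
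Scaling and direct differentiation give
$$\partial_t^j\partial_y^l\Pi_2\zeta_y\lesssim(\tau+y^2)^{-\frac34-j-\frac l2},\qquad\partial^\alpha(I-\Pi_2)\zeta_y\lesssim\tau^{-1-\frac{|\alpha|}2}e^{-cy^2/\tau}+\tau^{-\frac32-|\alpha|}. \tag{5.4}$$

Consider the strips of width $s_0$ inside the two edges of the wedge. There $\zeta$ differs from $d_1r_1$ on the left, and from $-d_3r_3$ on the right, by a quantity $\lesssim\tau^{-3/2}$. Use fixed cutoffs in $y-s_i\tau$ to join $\zeta$ to these values across the strips, and extend it by them outside the wedge. In the strips, all derivatives of $\zeta$ are $\lesssim\tau^{-3/2}$.

**The ansatz.** Let $z=\Theta r_2+\vartheta+\zeta_y$. Define $\tilde F=\sum_iF^i-2M_\#$ with
$$F^2=M[U_\#+z]+\mathsf k\Pi_2z_y,\qquad F^i=F^{s_i}\big(y-s_it+\alpha_i+d_i(t)\big)\quad(i=1,3).$$
By (5.4) and the bound in the strips,
$$\|z\|\lesssim\tau^{-1/4},\qquad\|z\|_{L^\infty}\lesssim\tau^{-1/2},\qquad\|z_y\|+\|(I-\Pi_2)z\|\lesssim\tau^{-3/4},$$
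$$\|z_t\|+\|z_{yy}\|+\|(I-\Pi_2)z_y\|\lesssim\tau^{-5/4},\qquad\partial z\lesssim\sigma .$$
These bounds persist under further differentiation. They give parts (a) and (b) of Lemma 3.1.

For part (c), we first bound $S$. In the residual of $F^2$, the term linear in $\Pi_2z_y$ cancels by (5.1). Every other term contains $zz_y$, $z_y^2$, $z_t$, $\partial z_y$ or $(I-\Pi_2)z_y$, so its norm is $\lesssim\tau^{-5/4}$. The shifts add $-\sum_id_i'F^i_y$, whose norm is $\lesssim\tau^{-3/2}$.

The interactions are bounded as before, except for those involving $\zeta_y$ on $|y|\ge s_0t$. There $\zeta_y\lesssim\tau^{-3/2}$. It is supported in the wedge, where $F^1-M_\#$ and $F^3-M_\#$ are bounded in $L^2$. This proves the bound on $S$.

By (5.1), $\pi S=q_y$ with
$$-q=\sum_{i=1,3}d_i'(U^i-U_\#)+\zeta_t-a\Pi_2\zeta_{yy}+\pi v_1\big(M[U_\#+z]-M_\#\big)+\pi\mathsf k\Pi_2z_t .$$
The explicit Euler flux gives
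$$\pi v_1\big(M[U_\#+z]-M_\#\big)=A\zeta_y-\mathfrak p\,e_{m_1}+O\big(|z|\,(|(I-\Pi_2)z|+|\vartheta|^2)\big).$$
Thus $\|q\|\lesssim\tau^{-5/4}$ in the wedge, by (5.3) and the bound in the strips. To the left of the wedge, the first two terms of $-q$ add up to $d_1'(U^1-U_-)+d_3'(U^3-U_\#)$. To the right, they add up to $d_1'(U^1-U_\#)+d_3'(U^3-U_+)$. Both have $L^2$ norm $\lesssim\tau^{-3/2}$, and the remaining terms there are Gaussian tails. This proves (c).

Finally, the added shifts carry the mass $d_1r_1+d_3r_3$, while $\zeta_y$ carries the opposite mass and $\vartheta$ carries $\beta$. At $t=0$ all these additions decay exponentially in $y$, so $\mathcal E(0)\le C\varepsilon'^2$. The proof of Theorem 2.2 now gives a unique global solution with $\|f-\tilde F\|_3\to0$. Since $d_i\to0$ and $\|F^2-M_\#\|_3\to0$, (2.9) follows. ∎
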